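\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Open Question (Abboud, Fischer, Safier, Wallheimer)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\type}{\operatorname{type}}
\setlist[enumerate]{label=(\roman*)}

\title{Recognizing Sumsets is as Hard as 3-SAT, up to Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set $S$ is a sumset if $S=A+A$ for some set $A$. Abboud, Fischer, Safier and Wallheimer proved that recognizing sumsets is NP-complete over $\Z$ and $\F_p^d$, by encoding a 3-CNF formula with $m$ clauses in a universe of size $n=O(m^4)$. We lower this to $n=O(m\log m)$, over the integers and in every finite abelian group. Over the integers this size is optimal up to a constant factor, unless coNP has nondeterministic circuits of quasi-polynomial size. We also reduce in the opposite direction. As a result, for every $\alpha>0$, sumsets can be recognized in time $2^{\widetilde O(n^\alpha)}$ if and only if 3-SAT can be solved in time $2^{\widetilde O(m^\alpha)}$. Moreover, the recently announced refutation of the Exponential Time Hypothesis would give an algorithm running in time $2^{\varepsilon|S|}$ for every $\varepsilon>0$.
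\end{abstract}

\section{Introduction}
Much of additive combinatorics studies what the sumset $A+A=\{a+b:a,b\in A\}$ reveals about the set $A$. Computing $A+A$ from $A$ is easy. In the problem list of Croot and Lev~\cite{CL07}, Granville asked about the reverse task.

\begin{definition}[Sumset Recognition]
The input is a set $S$, contained in the integer interval $[0,n]$ or in an abelian group of order $n$. The task is to decide whether $S$ has a \emph{root}, that is, a set $A$ with $A+A=S$. We call $n$ the \emph{universe size}.
\end{definition}

As Granville noted, about $2^{|S|}$ candidate roots suffice. Abboud, Fischer, Safier and Wallheimer~\cite{AFSW25} proved that the problem is NP-complete over $\Z$ and over $\F_p^d$ for each prime $p$. Their reduction turns $m$ clauses into a universe of size $O(m^4)$, which to our knowledge has not been improved. They deduced a $2^{\Omega(n^{1/4})}$ lower bound from the Exponential Time Hypothesis (ETH) and asked about the remaining gap.

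\begin{question}
Can Sumset Recognition be solved in time $2^{O(n^{0.99})}$?
\end{question}

The background of this question has changed since. In October 2026, two independent preprints announced that ETH is false (see~\cite{OAI26} and the discussion in~\cite{Gas26}). This has renewed interest~\cite{MIT26} in the older \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH90}, which we use in the following form: for no $\varepsilon>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\varepsilon})}$. We therefore state our results as reductions. None of our proofs relies on ETH or on its refutation.

\subsection{Results}
Our main theorem makes the reduction nearly linear and removes all restrictions on the group.

\begin{theorem}[Hardness]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\phi$ be a 3-CNF formula with $m\ge2$ clauses.
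\begin{enumerate}
\item In time $\poly(m)$ we can compute a set of integers $S\subseteq[0,Cm\log m]$ that is a sumset if and only if $\phi$ is satisfiable.
\item Given any finite abelian group $G$ with $|G|\ge Cm\log m$, in time $\poly(|G|)$ we can compute a set $S\subseteq G$ that is a sumset if and only if $\phi$ is satisfiable.
\end{enumerate}
\end{theorem}

Under SH, this raises the exponent $1/4$ to $1$ and answers the question negatively. Should ETH hold after all, the lower bound becomes $2^{\Omega(n/\log n)}$. One would next like to remove the logarithm. We show that this is impossible under a standard kind of assumption.

\begin{theorem}[Optimality]\label{thm:opt}
There is an absolute constant $\delta>0$ with the following property. Suppose that a polynomial-time many-one reduction maps 3-CNF formulas with at most $m$ clauses to Sumset Recognition instances $S\subseteq[0,n(m))$ over $\Z$.
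\begin{enumerate}
\item If $n(m)\le\delta m\log m$ for all large $m$, then every language in coNP has nondeterministic circuits of size $s^{O(\log\log s)}$ on inputs of length $s$.
\item If $n(m)=O(m\log^{1-\varepsilon}m)$ for some $\varepsilon>0$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{enumerate}
\end{theorem}

Our third theorem goes from sumsets back to formulas. The usual circuits for testing $A+A=S$ have superlinear size, so a $2^{o(m)}$-time algorithm for 3-SAT does not by itself speed up Sumset Recognition. The following theorem bridges this gap, in $\Z$ and in every finite abelian group.

\begin{theorem}[Sparsification]\label{thm:sparse}
Given a set $S$ of size $N$ and an integer $2\le D\le N$, in time $2^{O(N\log(D)/D)}\poly(N,\log n)$ we can compute $2^{O(N\log(D)/D)}$ 3-CNF formulas with $O(D^2N)$ clauses each, such that $S$ is a sumset if and only if one of the formulas is satisfiable.
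\end{theorem}

Together, the reductions tie the two problems to each other. Here $\widetilde O$ hides polylogarithmic factors.

\begin{corollary}[Equivalence]\label{cor:equiv}
Consider Sumset Recognition over $\Z$, or over any class of finite abelian groups in which a member of order $\Theta(n)$ can be constructed in time $\poly(n)$ for every $n$ (such as cyclic groups, or $\F_p^d$ for fixed $p$).
\begin{enumerate}
\item For each $\alpha>0$, the problem can be solved in time $2^{\widetilde O(n^\alpha)}$ if and only if 3-SAT can be solved in time $2^{\widetilde O(m^\alpha)}$.
\item It can be solved in time $2^{O(|S|^{1-\varepsilon})}\poly(\log n)$ for some $\varepsilon>0$ if and only if SH fails.
\item If ETH fails, it can be solved in time $2^{\varepsilon|S|}\poly(\log n)$ for every $\varepsilon>0$.
\end{enumerate}
\end{corollary}

In particular, if the announced refutation is correct, then the natural conjecture that Sumset Recognition needs time $2^{\Omega(n)}$ is false. Under SH, the optimal running time is $2^{n^{1-o(1)}}$.

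\subsection{Related Work}
The closest work is~\cite{AFSW25}. We take from it the ideas of \emph{positioning} a root by means of a rigid skeleton set and of \emph{masking} unwanted sums in two rounds. Section~\ref{sec:mask} reworks both. Kim and Roush~\cite{KR05} proved NP-completeness for the two-summand problem $S=A+B$, and Chen, Nadimpalli, Randolph, Servedio and Zamir~\cite{CNRSZ25} studied sumsets in the property testing model.

Our reduction realizes a given graph as an induced subgraph of a Cayley graph. Babai and S\'os~\cite{BS85} did this with Sidon sets, in groups of polynomial size. We allow subdivisions and use Bene\v s networks~\cite{Ben65} instead. Routing networks have a long history in size-efficient reductions; see, e.g.,~\cite{PS94,CDNW25}.

Theorem~\ref{thm:opt} combines Lupanov's table lookup~\cite{Lup56} with the covering argument of Fortnow and Santhanam~\cite{FS11}. Dell and van Melkebeek~\cite{DM14} used the latter to rule out polynomial savings in the compression of formulas. Theorem~\ref{thm:sparse} is modeled on the Sparsification Lemma~\cite{IPZ01}. Its two branching rules adapt those of Kleitman and Winston~\cite{KW82} and of Schuler~\cite{Sch05}.

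\subsection{Technical Overview}
The reduction in~\cite{AFSW25} squares the size twice: once to place variables and clauses on a Sidon set, and once to mask unwanted sums one at a time. We remove the two losses separately. The interface between the two parts is a problem that we call \emph{Cayley-SAT}. Its variables and clauses are group elements, and a variable $u$ occurs in a clause $x$ exactly if $x-u$ lies in a given set $T$.

\paragraph{Step 1: From Cayley-SAT to Sumsets.}
We put the true variables $P$ and the negatives $-Q$ of the false variables into two blocks of the root. Deleting a \emph{single} sum from $S$ then makes $P$ and $Q$ disjoint. The clauses become requirements that $P+T$ and $Q+T$ cover given sets. All other sums are masked a whole block at a time, so the universe grows by a constant factor.

\paragraph{Step 2: From 3-SAT to Cayley-SAT.}
The difficulty is that each element of $T$ acts everywhere. A difference that we add for one occurrence of a variable creates unwanted occurrences all over the group. The remedy is to use few differences, and to let the position of a point select the one that applies to it.

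For example, take points $(\ell,z)$ with $1\le\ell\le d$ and $z\in\F_2^d$, and let $T$ flip any one bit of $z$. Make $(\ell,z)$ a variable if $z_\ell=0$ and a clause if $z_\ell=1$. Then every point is used, and yet every clause contains exactly one variable, found in direction $\ell$. This gives all the switches of a Bene\v s network at constant cost. We show that the step from one layer to the next also has constant cost. Such a network connects $m$ clauses to their variables using $O(m\log m)$ points.

\paragraph{Why the Logarithm Stays.}
An instance of Sumset Recognition has $n$ bits, whereas a formula with $m$ clauses can store about $m\log m$ bits in its wiring. A better reduction would therefore compress a disjunction of many instances by a factor of two. Repeating this leaves one bit per instance, which yields short proofs of unsatisfiability.

\subsection{Conclusions and Open Questions}
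We have determined the size of the best reduction from 3-SAT, and we have matched the running times of the two problems up to polylogarithmic factors in the exponent. We have not closed that last gap. In particular, Theorem~\ref{thm:opt} does not exclude Turing reductions that run in subexponential time and produce instances of size $O(m)$. Do such reductions exist? It would also be interesting to find a direct $2^{o(|S|)}$-time algorithm for Sumset Recognition.

\section{Preliminaries}
Logarithms are to base $2$, and intervals consist of integers. Formulas have no empty clauses, and a 3-CNF has at most three literals per clause. A finite abelian group is given as $\Z_{q_1}\times\dots\times\Z_{q_r}$ with standard generators $e_1,\dots,e_r$, and we omit trivial factors. ``Reduces'' refers to many-one reductions that take time polynomial in the orders of the groups. We will twice use the following observation:
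\begin{equation}\label{eq:pin}
B_1+B_2=B_1+B_3=B_2+B_3=\{0\}\quad\Longrightarrow\quad B_1=B_2=B_3=\{h\}\text{ with }2h=0.
\end{equation}

\begin{definition}[Cayley-SAT]
An instance over $G$ consists of sets $U,T\subseteq G$ and nonempty sets $X^+,X^-\subseteq U+T$. A solution is a pair of disjoint sets $P,Q\subseteq U$ with $X^+\subseteq P+T$ and $X^-\subseteq Q+T$.
\end{definition}

In other words, each $x\in X^+$ is a clause of positive literals and each $x\in X^-$ is a clause of negative literals, on the variables $u\in U$ with $x-u\in T$.

We write $G\preceq G'$ if there is a map $\iota:G\to G'$ such that $\iota(x)-\iota(y)=\iota(x')-\iota(y')$ implies $x-y=x'-y'$. This relation is transitive and compatible with direct products, and $\iota$ is injective. Given $\iota$, Cayley-SAT over $G$ reduces to Cayley-SAT over $G'$: apply $\iota$ to $U$ and $X^\pm$, and replace $T$ by $\{\iota(x)-\iota(y):x-y\in T\}$. The formula described by the instance does not change.

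\begin{lemma}[Splitting]\label{lem:split}
Let $2\le a\le|G|$. We can compute groups $G_1,G_2$ and a map witnessing $G_1\times G_2\preceq G$, where $a\le|G_1|\le16a$ and $|G_2|\ge|G|/(16a)$.
\end{lemma}
\begin{proof}
First note that $\Z_b\times\Z_{b'}\preceq\Z_q$ if $q\ge4bb'$, via $(x,y)\mapsto x+2by$ for $0\le x<b$ and $0\le y<b'$. Indeed, differences of images lie strictly between $-q/2$ and $q/2$, and they determine the differences in both coordinates.

Write $G=K\times\Z_q\times K'$, where $K$ is the longest prefix of the factors with $|K|<a$. Let $b=\lceil a/|K|\rceil\le q$, so that $a\le b|K|<2a$. If $q<8b$, take $G_1=K\times\Z_q$ and $G_2=K'$. Otherwise take $G_1=K\times\Z_b$ and $G_2=\Z_{b'}\times K'$, where $b'=\lfloor q/(4b)\rfloor\ge q/(8b)$.
\end{proof}

\section{Positioning and Masking}\label{sec:mask}
In this section we prove the following lemma. We do not try to keep the constants small.

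\begin{lemma}[Positioning and Masking]\label{lem:mask}
There is an absolute constant $C_0$ such that:
\begin{enumerate}
\item Cayley-SAT over $\Z_w$ reduces to Sumset Recognition over $\Z$ with $S\subseteq[0,C_0w]$.
\item For every finite abelian group $G$ with $|G|\ge C_0$, we can compute a group $G'$ with $|G|/C_0\le|G'|\le|G|$ such that Cayley-SAT over $G'$ reduces to Sumset Recognition over $G$.
\end{enumerate}
\end{lemma}

\subsection{The Skeleton}
We build a constant-size set $I\subseteq\Z^r$, whose elements we call \emph{blocks}. Each new symbol below denotes a fresh standard basis vector. Start with the seven \emph{base} blocks $a,b,c,d,z_1,z_2,z_3$, and let
\[
E=\{a+b,\ a+c,\ b+d,\ a+z_1,\ b+z_1\}.
\]
For each $e\in E$ add the blocks $j_e$ and $e-j_e$. Call the resulting set of $17$ blocks $I_1$. Its elements are distinct modulo every prime.

Next let $F=(\{a,b\}+I_1)\setminus E$. For each $f\in F$ add the blocks $j_f$ and $f-j_f$. Finally add three \emph{anchors} $y_1,y_2,y_3$. This defines $I$, and we call the blocks in $I\setminus I_1$ \emph{full}. We have $r\le49$, and all entries of all blocks lie in $[-2,2]$.

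The \emph{tests} are the elements of $E$, the sum $z_1+z_3$, and the sums $z_2+i$ for $i\in I_1\setminus\{a,b,z_2\}$. The \emph{legal pairs} of a test $k$ are the two summands by which we just defined it and, if $k\in E$, also $\{j_k,k-j_k\}$.

\begin{lemma}\label{lem:skeleton}
Let $\equiv$ denote either equality or congruence modulo a prime $p$. If $i,i'\in I$ and $i+i'\equiv k$ for a test $k$, then $\{i,i'\}$ is a legal pair of $k$.
\end{lemma}
\begin{proof}
Note that $k\not\equiv0$. First let $i,i'\in I_1$. If $k=z_2+i''$, then one summand is $z_2$, since no other block of $I_1$ uses this coordinate. The other summand is then $i''$.

Otherwise $k$ is a sum of two distinct base blocks. If $i,i'$ are base blocks, they are those two. If one of them has entry $\pm1$ in a coordinate $j_e$, the other must cancel this entry. Then either $p=2$ and $i=i'$, which gives $k\equiv0$, or $\{i,i'\}=\{j_e,e-j_e\}$ and $k=e$.

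Now let $i$ be full. It has entry $\pm1$ in a coordinate $j_f$ or $y_s$, on which $k$ vanishes. The same cancellation argument gives $k\equiv f$ for some $f\in F$. Write $f=v+i''$ with $v\in\{a,b\}$ and $i''\in I_1$. By the previous case, $\{v,i''\}$ is a legal pair. But a legal pair containing $a$ or $b$ sums to an element of $E$, contradicting $f\in F$.
\end{proof}

The anchors make the skeleton rigid, by the next lemma.

\begin{lemma}\label{lem:simplex}
Let $\Sigma\subseteq\F_p^3$ consist of $0$ and the three basis vectors. If $J+J=\Sigma+\Sigma$, then $J=\Sigma+\tau$ for some $\tau$ with $2\tau=0$.
\end{lemma}
\begin{proof}
After an affine embedding into $\F_p^4$, we may assume that $\Sigma=\{e_1,\dots,e_4\}$.

Let $p$ be odd. Each $x\in J$ has the form $(e_i+e_j)/2$. For each $k$, since $2e_k\in J+J$, the set $J$ contains some $x_k=(e_k+e_l)/2$. If $i\ne j$, choose $k\notin\{i,j\}$. Then $2(x+x_k)$ has entry $1$ or $2$ in each of the coordinates $i,j,k$, whereas elements of $\Sigma+\Sigma$ have at most two nonzero entries. Hence $J\subseteq\Sigma$, and the elements $x_k$ show that $J=\Sigma$.

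Let $p=2$, and translate $J$ so that it contains $0$. Its other elements have weight two, so they are edges of a graph on four vertices. Any two of these edges intersect, and together they cover all four vertices. Thus they form a spanning star, and $J=\Sigma+e_i$ for its center $i$.
\end{proof}

\subsection{The Construction}
We treat two settings at once. In each we define an ambient group $\Gamma$, windows $W_k\subseteq\Gamma$, a homomorphism $\gamma:\Z^r\to\Gamma$ and two sets $\Delta_a,\Delta_b$.

\begin{itemize}
\item \emph{Interval setting.} The instance is over $\Z_w\times H$, and $\Gamma=\Z\times H$. Let $W_k=[-kw,kw]\times H$. Lift $U,X^\pm$ to $[0,w)\times H$, and replace $T$ by its full preimage in $(-w,w)\times H$. This preserves the formula. Let $\gamma$ map the $s$-th basis vector to $(10^{s+1}w,0)$, with $y_3$ coming last. Let $\Delta_a=\{(\pm3w,0)\}$ and $\Delta_b=\{(\pm4w,0)\}$. The symbol $\equiv$ means equality.
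\item \emph{Subgroup setting.} We have a surjective homomorphism $\psi:\Gamma\to\F_p^r$, and the instance is over $\ker\psi$. Let $W_k=\ker\psi$ for all $k$, and choose $\gamma$ so that $\psi\circ\gamma$ is reduction modulo $p$. Let $\Delta_a=\Delta_b=\emptyset$. The symbol $\equiv$ means congruence modulo $p$.
\end{itemize}
In both settings $U,T,X^\pm\subseteq W_1$, and for $k,k'\in I+I$,
\begin{equation}\label{eq:sep}
(\gamma(k)+W_{42})\cap(\gamma(k')+W_{42})=\emptyset\quad\text{unless }k\equiv k'.
\end{equation}
In the interval setting this holds because $k-k'$ has entries in $[-8,8]$, so for $k\ne k'$ the first coordinate of $\gamma(k-k')$ is a nonzero multiple of $100w$.

We assign a set $U_i\subseteq W_7$ to each block. Full blocks get $U_i=W_7$. The base blocks get
\[
U_a=U\cup\Delta_a,\quad U_b=(-U)\cup\Delta_b,\quad U_c=T,\quad U_d=-T,\quad U_{z_1}=U_{z_2}=U_{z_3}=\{0\}.
\]
For $e\in E$ we set $U_{j_e}=\{0\}$ and $U_{e-j_e}=Z_e$, where
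\begin{gather*}
Z_{a+b}=(U_a+U_b)\setminus\{0\},\qquad Z_{a+z_1}=U_a,\qquad Z_{b+z_1}=U_b,\\
Z_{a+c}=(U_a+U_c)\setminus X^+,\qquad Z_{b+d}=(U_b+U_d)\setminus(-X^-).
\end{gather*}
Finally, let
\[
U^*=\bigcup_{i\in I}(\gamma(i)+U_i),\qquad S=(U^*+U^*)\setminus\{\gamma(a+b)\}.
\]

\begin{lemma}\label{lem:core}
In both settings, the Cayley-SAT instance has a solution if and only if $S$ has a root in $\Gamma$.
\end{lemma}
\begin{proof}
\textbf{From solutions to roots.}
Let $(P,Q)$ be a solution. Put $A_a=P\cup\Delta_a$ and $A_b=(-Q)\cup\Delta_b$, and $A_i=U_i$ for all other blocks. Let $A=\bigcup_i(\gamma(i)+A_i)\subseteq U^*$. By~\eqref{eq:sep} and Lemma~\ref{lem:skeleton}, the point $\gamma(a+b)$ lies in $A+A$ only if $0\in A_a+A_b$ or $0\in Z_{a+b}$. Neither holds, so $A+A\subseteq S$.

Conversely, consider a point of $S$ in $\gamma(i+i')+U_i+U_{i'}$. If neither $i$ nor $i'$ is in $\{a,b\}$, the point is clearly in $A+A$. So let $i\in\{a,b\}$. There are three cases.
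\begin{itemize}
\item If $i'$ is full, then $A_i+W_7=U_i+W_7$. In the interval setting both sides equal $\Delta_i+W_7$. In the subgroup setting both equal $\ker\psi$, as $P$ and $Q$ are nonempty.
\item If $i+i'=f\in F$, then the full blocks $j_f$ and $f-j_f$ supply all of $\gamma(f)+W_{14}$.
\item If $i+i'=e\in E$, then the blocks $j_e$ and $e-j_e$ supply $\gamma(e)+Z_e$. Apart from the deleted point, this misses only $X^+\subseteq A_a+A_c$ when $e=a+c$, and $-X^-\subseteq A_b+A_d$ when $e=b+d$.
\end{itemize}
Hence $A+A=S$.

\medskip\noindent\textbf{Locating a root.}
Now let $A$ be any root of $S$. We first show that
\begin{equation}\label{eq:locate}
A=\bigcup_{i\in I}(\gamma(i)+A_i)\quad\text{for some sets $A_i$ with }A_i+A_{i'}\subseteq W_{42}\text{ for all }i,i'.
\end{equation}

In the interval setting, write $\bar x$ for the first coordinate of $x$, and let $R=10^{r+1}w$ be that of $\gamma(y_3)$. Every other block has $|\overline{\gamma(i)}|\le\frac29R$. So the first coordinates in $S$ are at least $-\frac49R-14w$, and the largest one is $2R+14w$. Therefore some $x_0\in A$ has $\bar x_0=R+7w$. For any $x\in A$, there are blocks $i,i'$ with $x+x_0\in\gamma(i+i')+W_{14}$. If neither is $y_3$, then $\bar x\le-\frac59R+7w$, and $2x$ lies too far to the left to be in $S$. So we may take $i'=y_3$, and $x\in\gamma(i)+W_{21}$. This proves~\eqref{eq:locate}.

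In the subgroup setting, let $J=\psi(A)$, so that $J+J=\psi(S)\subseteq I+I$ modulo $p$. The projection of $\psi(S)$ to the three anchor coordinates is exactly $\Sigma+\Sigma$. By Lemma~\ref{lem:simplex}, after translating $J$ by an element of order at most two, its projection is $\Sigma$. Thus
\[
J=J_0\cup(y_1+J_1)\cup(y_2+J_2)\cup(y_3+J_3),
\]
where the sets $J_s$ are nonempty and vanish on the anchor coordinates. For distinct $s,s'\ge1$, the only element of $I+I$ that projects to $y_s+y_{s'}$ is this vector itself. So $J_s+J_{s'}=\{0\}$. By~\eqref{eq:pin}, a second such translation gives $J_1=J_2=J_3=\{0\}$. Then $y_1+J_0\subseteq I+I$ forces $J_0\subseteq I$. Altogether, $\psi(A)\subseteq I+\tau$ with $2\tau=0$, and the sets $A_i=(A-\gamma(i))\cap\psi^{-1}(\tau)$ satisfy~\eqref{eq:locate}.

\medskip\noindent\textbf{From roots to solutions.}
For a test $k$ let $S_k=(S-\gamma(k))\cap W_{42}$. By~\eqref{eq:sep}, \eqref{eq:locate} and Lemma~\ref{lem:skeleton}, the set $S_k$ is the union of $A_i+A_{i'}$ over the legal pairs of $k$. By the same reasoning it is the union of $U_i+U_{i'}$ over these pairs, except that $0$ is removed when $k=a+b$.

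The tests $z_1+z_2$, $z_1+z_3$, $z_2+z_3$ and~\eqref{eq:pin} give $A_{z_1}=A_{z_2}=A_{z_3}=\{h\}$ with $2h=0$. Adding $h$ to every $A_i$ changes none of their pairwise sumsets, so assume $h=0$. The tests $z_2+i$, $a+z_1$ and $b+z_1$ now give $A_i\subseteq U_i$ for all $i\in I_1$.

Let $P=A_a\cap U$ and $Q=(-A_b)\cap U$. These sets are disjoint since $0\notin S_{a+b}$. Every $x\in X^+$ lies in $U+T\subseteq S_{a+c}$. The second legal pair of $a+c$ produces only elements of $Z_{a+c}$, so $x\in A_a+A_c\subseteq A_a+T$. As $\Delta_a+T$ is disjoint from $W_1$, we get $x\in P+T$. The test $b+d$ gives $X^-\subseteq Q+T$ in the same way.
\end{proof}

\subsection{Arbitrary Groups}
\begin{proof}[Proof of Lemma~\ref{lem:mask}]
In the interval setting, replace $S$ by $S+(4R,0)$, which does not affect whether it is a sumset. Then $S\subseteq[0,C_1w]\times H$ with $C_1=7\cdot10^{50}$, and its largest first coordinate is even. Taking $H$ trivial proves (i).

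For (ii), let $C_0=(3C_1)^{49}$, and write $G=\Z_{q_1}\times\dots\times\Z_{q_k}$ with $q_1\mid q_2\mid\dots\mid q_k$. If $q_k<3C_1$, then $k\ge49$. Choose a prime $p\mid q_1$, and let $\psi$ reduce the first $r$ coordinates modulo $p$. The subgroup setting applies with $G'=\ker\psi$, which has index $p^r\le C_0$.

Otherwise $G=\Z_q\times H$ with $q\ge3C_1$. Let $w=\lfloor q/(3C_1)\rfloor$ and $G'=\Z_w\times H$. The interval setting gives $S\subseteq[0,q/3]\times H$, and we output its image in $G$. Any root of $S$ maps to a root of the image. Conversely, let $A$ be a root of the image and fix $x_0\in A$. Let $B\subseteq S$ be the lift of $A+x_0$, and let $s\in S$ be the lift of $2x_0$. The sets $B+B$ and $S+s$ have the same image and lie in $[0,2q/3]\times H$, so they are equal. Comparing their largest first coordinates shows that $\bar s$ is even. The $H$-component of $s$ is twice that of $x_0$. Hence $s=2g$ for some $g\in\Z\times H$, and $B-g$ is a root of $S$.
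\end{proof}

\section{Routing}\label{sec:routing}
We now develop the tools for writing a formula as a Cayley-SAT instance in a small group. We refer to elements of $G\times G$ as \emph{arcs}.

\begin{definition}
A set $M$ of arcs is an \emph{induced matching} if, for all $(u,v),(u',v'),(u'',v'')\in M$, the equation $v'-u=v''-u''$ implies $(u,v)=(u',v')$.

A \emph{$c$-layout} of a CNF formula in $G$ consists of at most $c$ induced matchings and a map $\pos$ from the variables and clauses to $G$. At most $c$ objects may be mapped to each point. Whenever a variable $v$ occurs in a clause $\kappa$, the arc $(\pos(v),\pos(\kappa))$ must belong to one of the matchings.
\end{definition}

The arcs $(u,u)$ form an induced matching, which we call the identity. Reversing all arcs of an induced matching gives an induced matching. So does taking its product with the identity of another group.

\subsection{From Layouts to Cayley-SAT}
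\begin{lemma}\label{lem:layout}
For every $c$ there is a constant $c'$ such that the following holds. Given a nonempty formula with a $c$-layout in $G$, and groups $K,K'$ of order at least $c'$, we can compute in polynomial time a Cayley-SAT instance over $K\times K'\times G$ that has a solution if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
For each variable $v$, add a twin $\tilde v$ and the clauses $v\vee\tilde v$ and $\neg v\vee\neg\tilde v$, all at $\pos(v)$. In the old clauses replace $\neg v$ by $\tilde v$. Now each clause is purely positive or purely negative, both kinds occur, and we have a $4c$-layout.

Number the objects at each point from $1$ to at most $4c$. The \emph{label} of an occurrence $(v,\kappa)$ consists of the index of a matching containing its arc, the number of $v$ and the number of $\kappa$. The \emph{type} of an object consists of its number and the set of labels of the occurrences it takes part in. Let $c'$ bound the number of types, and identify the types with distinct elements of $K$, and also of $K'$. We map variables and clauses by
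\[
v\mapsto(\type(v),0,\pos(v)),\qquad\kappa\mapsto(0,\type(\kappa),\pos(\kappa)).
\]
Both maps are injective. Let $U$, $X^+$ and $X^-$ be the images of the variables, the positive clauses and the negative clauses. Let $T$ consist of the differences, clause minus variable, over all occurrences.

It remains to show that no new occurrences arise. Suppose that $(v,\kappa)$ has the same difference as an occurrence $(v'',\kappa'')$. Then $\type(v)=\type(v'')$ and $\type(\kappa)=\type(\kappa'')$. So there are occurrences $(v,\kappa_1)$ and $(v_1,\kappa)$ with the same label as $(v'',\kappa'')$. The arcs of these three occurrences lie in one induced matching, and $\pos(\kappa)-\pos(v)=\pos(\kappa'')-\pos(v'')$. Hence $\pos(\kappa_1)=\pos(\kappa)$. The common label shows that $\kappa_1$ and $\kappa$ also have the same number. Thus $\kappa_1=\kappa$, and $v$ occurs in $\kappa$.
\end{proof}

\subsection{Two Families of Induced Matchings}
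The \emph{directions} of $H=\Z_{q_1}\times\dots\times\Z_{q_r}$ are the elements $2^ke_j$ with $1\le2^k<q_j$. The first lemma lets every layer of a network move in its own direction.

\begin{lemma}[Addressing]\label{lem:address}
Assign a direction $t_\lambda$ of $H$ to each element $\lambda$ of a group $\Lambda$. The arcs $((\lambda,z),(\lambda,z+t_\lambda))$ in $\Lambda\times H$ can be partitioned into $11$ induced matchings.
\end{lemma}
\begin{proof}
Consider the arc leaving $(\lambda,z)$. Let $t_\lambda=2^ke_j$, and regard $z_j$ as an integer in $[0,q_j)$. Call the arc \emph{short} if $2^k\le q_j/2$ and \emph{long} otherwise. A short arc gets one of eight colors, which records whether $z_j<q_j/2$ and the value $\lfloor z_j/2^{k-1}\rfloor\bmod4$. A long arc gets one of three further colors: the color of $z_j$ in a fixed proper coloring of the graph on $\Z_{q_j}$ that joins $x$ to $x+2^k$. This graph has maximum degree at most two, so three colors suffice.

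Take three arcs of one color, leaving $(\lambda,z)$, $(\lambda',z')$ and $(\lambda'',z'')$, that satisfy $v'-u=v''-u''$. Then $\lambda'=\lambda$ and $z=z'+t_\lambda-t_{\lambda''}$. If $t_{\lambda''}=t_\lambda$, the first two arcs coincide, as required. Otherwise $z_j\equiv z'_j+\eta\pmod{q_j}$, where $\eta=2^k$ or $\eta=2^k-2^{k''}$ with $k''\ne k$. We derive a contradiction.

Each coordinate has at most one long direction. So for long arcs $\eta=2^k$, and the colors of $z_j$ and $z_j'$ differ. For short arcs $|\eta|\le q_j/2$ and $|z_j-z'_j|<q_j/2$, so $z_j=z'_j+\eta$ as integers. The residue of $\eta$ modulo $2^{k+1}$ lies between $2^{k-1}$ and $2^k$. Therefore $\lfloor z_j/2^{k-1}\rfloor-\lfloor z'_j/2^{k-1}\rfloor$ is $1$ or $2$ modulo $4$, and the colors again differ.
\end{proof}

The second lemma lets us pass from each layer to the next.

\begin{lemma}[Counting]\label{lem:count}
Every finite abelian group $\Lambda$ has an enumeration $\lambda_0,\lambda_1,\dots$ such that the arcs $(\lambda_\ell,\lambda_{\ell+1})$ can be partitioned into $6$ induced matchings.
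\end{lemma}
\begin{proof}
Let $\Lambda=\Z_{q_1}\times\dots\times\Z_{q_r}$, and let $\lambda_\ell$ list the mixed-radix digits of $\ell$, least significant first. For $\ell<|\Lambda|-1$, let $j(\ell)$ be the first position in which $\lambda_\ell$ is not $-1$. Then $\lambda_{\ell+1}-\lambda_\ell=e_1+\dots+e_{j(\ell)}$. For each $i$, fix a $3$-coloring of $\Z_{q_i}$ in which $x$ and $x+1$ always get different colors. Color the arc leaving $\lambda_\ell$ by the parity of $j(\ell)$ and the color of the digit in position $j(\ell)+1$. If there is no such position, use an arbitrary digit color.

Take arcs $\ell,\ell',\ell''$ of one color with $\lambda_{\ell'+1}-\lambda_\ell=\lambda_{\ell''+1}-\lambda_{\ell''}$, and write $j'=j(\ell')$ and $j''=j(\ell'')$. Thus $\lambda_\ell=\lambda_{\ell'+1}-(e_1+\dots+e_{j''})$. If $j''=j'$, then $\ell=\ell'$, as required.

If $j''<j'$, then $j''\le j'-2$ by parity. The first $j'-1$ digits of $\lambda_{\ell'+1}$ are zero, so $\lambda_\ell$ begins with $j''$ digits $-1$ followed by a zero. Then $j(\ell)=j''+1$ has the wrong parity.

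If $j''>j'$, then $\lambda_\ell=\lambda_{\ell'}-(e_{j'+1}+\dots+e_{j''})$. So $j(\ell)=j'$, and the digits of $\lambda_\ell$ and $\lambda_{\ell'}$ in position $j'+1$ differ by one. Their colors differ, again a contradiction.
\end{proof}

\subsection{Bene\v s Networks in Abelian Groups}
The next lemma combines routing on products~\cite{BA91} with Bene\v s networks of arbitrary size~\cite{CM97}. We include the proof.

\begin{lemma}\label{lem:benes}
Every nontrivial finite abelian group $H$ has a sequence of directions $t_0,\dots,t_{L-1}$, with $L\le8\log|H|$, such that the following holds. Every permutation $\pi$ of $H$ can be written in polynomial time as a composition of permutations $\sigma_{L-1}\circ\dots\circ\sigma_0$ with $\sigma_\ell(z)-z\in\{0,\pm t_\ell\}$ for all $z$ and $\ell$.
\end{lemma}
\begin{proof}
Write $H=\Z_{q_1}\times H'$. Form a bipartite multigraph on two copies of $H'$, with one edge for each $z$, joining the $H'$-components of $z$ and $\pi(z)$. It is $q_1$-regular, so by K\H onig's theorem it has a proper edge coloring with colors $\Z_{q_1}$. Move $z$ in three steps: change its first coordinate to its color, correct its $H'$-component, and correct its first coordinate. Each step is a permutation. Recursing on the middle step writes $\pi$ as a composition of permutations that change only the coordinates $1,2,\dots,r,\dots,2,1$, in this order.

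It remains to route a permutation $\pi$ of a line $[0,q)$. Divide the line into cells $\{0,1\},\{2,3\},\dots$, where the last cell is a singleton if $q$ is odd. Form a bipartite multigraph on two copies of the cells, joining the cell of $x$ to the cell of $\pi(x)$ for each $x$. It consists of even cycles and, if $q$ is odd, one path of odd length between the two singletons. Color its edges properly with $0$ and $1$, giving color $0$ to the end edges of the path. Move $x$ within its cell to the point whose parity is its color, then to the point of that parity in the cell of $\pi(x)$, and then to $\pi(x)$.

The outer steps move by $0$ or $\pm1$. The middle step permutes the even points and the odd points separately. These form progressions of difference $2$ with at most $\lceil q/2\rceil$ terms, and we recurse on both in parallel. This uses each $2^k<q$ twice, in an order independent of $\pi$. In total $L\le4\sum_j\lceil\log q_j\rceil\le8\log|H|$.
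\end{proof}

\section{Reduction from 3-SAT}
\begin{lemma}\label{lem:sat}
Let $\phi$ be a 3-CNF formula with $m\ge2$ clauses, and let $H,\Lambda$ be abelian groups with $|H|\ge4m$ and $|\Lambda|>8\log|H|$. In polynomial time we can compute an equisatisfiable formula together with a $29$-layout in $\Lambda\times H$.
\end{lemma}
\begin{proof}
Give each literal occurrence its own variable, and tie the copies of each original variable together by a cycle of implications. The new formula has at most $3m$ variables and $4m$ clauses, and its incidence graph has maximum degree at most three. By K\H onig's theorem, this graph is a union of three matchings. Assign distinct points $z_v\in H$ to the variables and distinct points $z_\kappa\in H$ to the clauses. Extend each of the three matchings to a permutation of $H$, and factor it by Lemma~\ref{lem:benes}. Enumerate $\Lambda$ as in Lemma~\ref{lem:count}.

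Place each variable $v$ at $(\lambda_0,z_v)$ and each clause $\kappa$ at $(\lambda_L,z_\kappa)$. For an occurrence $(v,\kappa)$, the factorization of its permutation gives points $z_0=z_v$ and $z_{\ell+1}=\sigma_\ell(z_\ell)$, ending in $z_L=z_\kappa$. Introduce a chain of new copies of $v$ at
\[
(\lambda_0,z_1),\ (\lambda_1,z_1),\ (\lambda_1,z_2),\ (\lambda_2,z_2),\ \dots,\ (\lambda_{L-1},z_L),\ (\lambda_L,z_L).
\]
At the position of each copy, add two clauses stating that it equals its predecessor. In $\kappa$, replace $v$ by the last copy. Satisfiability is preserved.

Each permutation puts at most two copies at any point, so a point holds at most $3\cdot2\cdot3+1=19$ objects. Every occurrence uses an identity arc, an arc from $(\lambda_\ell,z)$ to $(\lambda_\ell,z\pm t_\ell)$, or an arc from $(\lambda_\ell,z)$ to $(\lambda_{\ell+1},z)$. By Lemmas~\ref{lem:address} and~\ref{lem:count}, these arcs are covered by $1+2\cdot11+6=29$ induced matchings.
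\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), let $G'=\Z_w$ with $w=\lfloor(C/C_0)m\log m\rfloor$. In case (ii), take $G'$ from Lemma~\ref{lem:mask}. Let $c'$ be the constant of Lemma~\ref{lem:layout} for $c=29$. Three applications of Lemma~\ref{lem:split} give $K\times K'\times\Lambda\times H\preceq G'$ with
\[
|K|,|K'|\ge c',\qquad4m\le|H|\le64m,\qquad|\Lambda|\ge\frac{|G'|}{(16c')^2\cdot64m}.
\]
If $C$ is a large enough absolute constant, then $|\Lambda|>8\log|H|$. Lemmas~\ref{lem:sat} and~\ref{lem:layout} turn $\phi$ into an equivalent Cayley-SAT instance over $K\times K'\times\Lambda\times H$, and hence into one over $G'$. Lemma~\ref{lem:mask} turns this instance into the set $S$.
\end{proof}

\section{Reduction to 3-SAT}
\subsection{Sparsification}
\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For each $s\in S$, choose one element $a_0$ with $2a_0=s$, if there is one. Translating a root by an element of order two gives a root. So if $S$ has a root, it has one that contains a chosen $a_0$, and that root is a subset of $U=S-a_0$. We treat each of these at most $N$ sets $U$ separately, and view the elements of $U$ as variables, with ``true'' meaning membership in the root.

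We maintain a partial assignment and two kinds of constraints on the unassigned variables. A \emph{conflict} is a pair of variables that may not both be true. A \emph{list} is a family of pairwise disjoint \emph{terms}, each a set of one or two variables, and requires that some term be entirely true. Initially, the conflicts are the pairs $\{u,v\}$ with $u+v\notin S$, and each $s\in S$ has the list of all $\{u,v\}$ with $u+v=s$. Variables with $2u\notin S$ are set to false. The solutions are exactly the roots contained in $U$.

When a variable is set to false, we delete its conflicts and all terms containing it. When it is set to true, we set the variables in conflict with it to false and remove it from all terms. We delete a list if one of its terms becomes empty, and we discard a branch if a list has no terms left. We branch by the first applicable rule below.
\begin{itemize}
\item \emph{Rule 1.} Some variable is in at least $D$ conflicts. The \emph{light} branch sets it to false, and the \emph{heavy} branch sets it to true.
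\item \emph{Rule 2.} Some list has more than $D^2$ terms. Select $D^2$ of them. The \emph{light} branch keeps only these terms in the list. The \emph{heavy} branch removes them from the list and forbids them: each term of size two becomes a conflict, and the variable in each term of size one is set to false.
\end{itemize}
Both rules preserve the union of the solution sets. When neither applies, there are fewer than $DN$ conflicts and at most $N$ lists with at most $D^2$ terms each. With auxiliary variables, these constraints form a 3-CNF formula with $O(D^2N)$ clauses, which we output.

To count the leaves, follow one path of the branching tree. Rule 1 takes at most $N$ light steps. It takes at most $N/D$ heavy steps, as each assigns at least $D$ variables. Rule 2 takes at most one light step per list.

It remains to count the heavy steps of Rule 2. In total they forbid at most $N$ terms of size one. Every term of size two that they forbid is a new conflict, because a pair determines its sum and so belongs to only one constraint. Rule 2 is applied only when all variables are in fewer than $D$ conflicts, and it adds at most one conflict per variable. So from its first application on, no variable is ever in more than $D$ conflicts. Charge each added conflict to whichever of its variables is assigned first, or to either one if both remain unassigned. Each variable is charged at most $D$ times. Hence Rule 2 takes at most $(N+DN)/D^2\le2N/D$ heavy steps.

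A path thus has at most $2N$ light steps and at most $3N/D$ heavy steps. The number of leaves is at most $\sum_{i\le3N/D}\binom{5N}{i}=2^{O(N\log(D)/D)}$. Since $D\le N$, this bound absorbs the choice of $U$.
\end{proof}

\subsection{Equivalence}
We also need a standard consequence of the fast Fourier transform.

\begin{lemma}\label{lem:fft}
For a universe of size $n$, we can construct in polynomial time a Boolean circuit of size $\widetilde O(n)$ that tests $A+A=S$, given the indicator vectors of $A$ and $S$.
\end{lemma}
\begin{proof}
Integer instances can be computed inside $\Z_{2n+1}$, so consider a group of order $n$. By Linnik's theorem~\cite{Lin44}, there is a prime $p\equiv1\pmod n$ with $n<p\le n^{O(1)}$. Representation counts in $A+A$ are at most $n$, so we may compute them by Fourier transforms over $\F_p$, one cyclic factor at a time. A transform of length $q$ reduces to a product of polynomials of degree $O(q)$~\cite{Blu70}, which takes $O(q\log^2q)$ field operations~\cite{CK91}. The total is $O(n\log^2n)$ operations, each costing $\log^{O(1)}n$ gates.
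\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The ``only if'' directions of (i) and (ii) follow from Theorem~\ref{thm:main}, whose instances have $|S|,n=O(m\log m)$. For the other direction of (i), fix $S$ in the circuit of Lemma~\ref{lem:fft} and convert it to a 3-CNF formula with $\widetilde O(n)$ clauses.

If 3-SAT can be solved in time $2^{O(m^{1-\varepsilon})}$ with $0<\varepsilon<1$, apply Theorem~\ref{thm:sparse} with $D=\lceil N^{\varepsilon/3}\rceil$. Since $(D^2N)^{1-\varepsilon}=O(N^{1-\varepsilon/3})$, the total time is $2^{O(N^{1-\varepsilon/3}\log N)}\poly(\log n)$. This proves (ii).

If ETH fails, then 3-SAT can be solved in time $O(2^{\eta m})$ for every $\eta>0$. For a constant $D$, Theorem~\ref{thm:sparse} gives the running time $2^{O(N\log(D)/D+\eta D^2N)}\poly(\log n)$. Choosing first $D$ large and then $\eta$ small proves (iii).
\end{proof}

\section{Optimality}
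We first pack several instances into a formula that has fewer clauses than they have bits.

\begin{lemma}[Packing]\label{lem:pack}
There are absolute constants $\kappa,C_2\ge1$ such that the following holds for large $n$ and $\log^\kappa n\le t\le n$. Given $S_1,\dots,S_t\subseteq[0,n)$, we can compute in polynomial time a 3-CNF formula with at most $C_2tn/\log n$ clauses that is satisfiable if and only if some $S_i$ is a sumset.
\end{lemma}
\begin{proof}
We build a circuit whose inputs are a set $A\subseteq[0,n)$ and selector bits $y_1,\dots,y_t$. With $O(t)$ gates it checks that exactly one selector is true. Following Lupanov~\cite{Lup56}, divide the selectors into $O(t/\log n)$ groups of size at most $\frac12\log n$. For each group, compute the disjunctions of all its subsets, using $O(\sqrt n)$ gates. For each $x\in[0,n)$, the bit $\bigvee_{i:x\in S_i}y_i$ is now a disjunction of one precomputed bit per group. So $O(tn/\log n)$ gates produce the indicator vector of the selected set.

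Feed this vector and $A$ into the circuit of Lemma~\ref{lem:fft}. For a suitable $\kappa$, that circuit has $O(n\log^{\kappa-1}n)=O(tn/\log n)$ gates. Finally, convert each gate into $O(1)$ clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\delta=1/(4C_2)$, and in case (ii) assume $\varepsilon<1$. Let $n$ be a large power of two, and let $t$ be the least power of two with $t\ge\log^{2\kappa}n$. Lemma~\ref{lem:pack} applies with this $t$ to every universe size $n'$ with $n\le n'\le n^{\log n}$. It gives a formula with at most $m=\lfloor C_2tn'/\log n'\rfloor$ clauses, where $\log m\le2\log n'$. Apply the assumed reduction to this formula. We have turned $t$ subsets of $[0,n')$ into one subset of $[0,tn'/f)$, which is a sumset if and only if one of them is. Here $f=2$ in case (i), and in case (ii) we can take $f$ to be a power of two with $f=\Theta(\log^\varepsilon n)$.

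Let $j=\lceil\log n/\log f\rceil$ and $\tau=t^j$. Then $\tau=n^{O(\log\log n)}$ in case (i), and $\tau=n^{O(1/\varepsilon)}$ in case (ii). Given $\tau$ subsets of $[0,n)$, merge them in groups of $t$, and repeat this for $j$ rounds. After $i$ rounds the universe size is $n(t/f)^i$, which lies between $n$ and $n\tau\le n^{\log n}$. At the end it is $n\tau/f^j\le\tau$. We obtain a map $\Phi$, computable in time $\poly(n\tau)$, that sends $\tau$ subsets of $[0,n)$ to one subset of $[0,\tau)$. The output is a sumset if and only if one of the inputs is.

We finish with the argument of Fortnow and Santhanam~\cite{FS11}. Let $\mathcal N$ be a nonempty family of non-sumsets in $[0,n)$. As $\Phi$ takes at most $2^\tau$ values, some non-sumset $Y$ is the image of at least $(|\mathcal N|/2)^\tau$ tuples from $\mathcal N^\tau$. These tuples involve at least half of the members of $\mathcal N$. Start with the family of all non-sumsets, remove these members, and repeat. We get at most $n+1$ non-sumsets $Y_1,Y_2,\dots$ such that a set $S\subseteq[0,n)$ is a non-sumset if and only if it occurs in a tuple that $\Phi$ maps to some $Y_i$.

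A nondeterministic circuit of size $\poly(n\tau)$ can store the sets $Y_i$ and guess such a tuple. By Theorem~\ref{thm:main}, every language in coNP reduces to recognizing non-sumsets, with $n$ polynomial in the input length. Both claims follow.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFSW25} A. Abboud, N. Fischer, R. Safier, N. Wallheimer. Recognizing sumsets is NP-complete. \emph{SODA} 2025, 4484--4506. arXiv:2410.18661.
\bibitem{BS85} L. Babai, V. T. S\'os. Sidon sets in groups and induced subgraphs of Cayley graphs. \emph{European J. Combin.} 6, 1985.
\bibitem{BA91} M. Baumslag, F. Annexstein. A unified framework for off-line permutation routing in parallel networks. \emph{Math. Systems Theory} 24, 1991.
\bibitem{Ben65} V. E. Bene\v s. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{Blu70} L. Bluestein. A linear filtering approach to the computation of discrete Fourier transform. \emph{IEEE Trans. Audio Electroacoust.} 18, 1970.
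\bibitem{CK91} D. G. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Inform.} 28, 1991.
\bibitem{CM97} C. Chang, R. Melhem. Arbitrary size Benes networks. \emph{Parallel Process. Lett.} 7, 1997.
\bibitem{CNRSZ25} X. Chen, S. Nadimpalli, T. Randolph, R. A. Servedio, O. Zamir. Testing sumsets is hard. \emph{ESA} 2025.
\bibitem{CL07} E. Croot, V. F. Lev. Open problems in additive combinatorics. In \emph{Additive Combinatorics}, CRM Proc. Lecture Notes 43, 2007.
\bibitem{CDNW25} R. Curticapean, S. D\"oring, D. Neuen, J. Wang. Can you link up with treewidth? \emph{STACS} 2025.
\bibitem{DM14} H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61, 2014.
\bibitem{FS11} L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. \emph{J. Comput. System Sci.} 77, 2011.
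\bibitem{Gas26} S. Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.
\bibitem{IPZ01} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{KR05} K. H. Kim, F. W. Roush. Factorization of polynomials in one variable over the tropical semiring. arXiv preprint, 2005.
\bibitem{KW82} D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{Lin44} Yu. V. Linnik. On the least prime in an arithmetic progression I. \emph{Mat. Sbornik} 15, 1944.
\bibitem{Lup56} O. B. Lupanov. On rectifier and contact-rectifier circuits. \emph{Dokl. Akad. Nauk SSSR} 111, 1956.
\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{OAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
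\bibitem{PS94} A. Polishchuk, D. A. Spielman. Nearly-linear size holographic proofs. \emph{STOC} 1994.
\bibitem{Sch05} R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. \emph{J. Algorithms} 54, 2005.
\bibitem{SH90} R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory} 23, 1990.
\end{thebibliography}

\end{document}
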